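\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{SUPERPOSITION OF FIELDS OF $N$ REISSNER--NORDSTR\"OM SOURCES AND THE TYPES OF THEIR EQUILIBRIUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the static field of any number $N$ of aligned Reissner--Nordstr\"om sources by a product of $N$ linear $2\times2$ matrices which contain the individual masses and charges. For this $(3N-1)$-parametric family we find the exact equilibrium conditions. They are $N-1$ polynomial equations, which reduce for $N=2$ to the condition of Alekseev and Belinski. For well separated non-extreme sources of positive mass we prove that the field is regular outside the sources, and we determine all sequences of black holes and naked singularities which can rest without struts. Every sequence containing both kinds of sources occurs, in a $2N$-parametric family. In particular, one naked singularity can hold any number of non-extreme black holes. Naked singularities alone can be in equilibrium if and only if their number is odd. For mirror symmetric triples the conditions are solved in closed form.
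\end{abstract}

\section*{Introduction}

Alekseev and Belinski \cite{AB,AB1} expressed the 5-parametric field of two Reissner--Nordstr\"om sources through their physical masses and charges. They showed that the strut between the sources disappears when $m_1m_2=q_1q_2$, where $q_1$, $q_2$ are certain shifted charges. The resulting 4-parametric equilibrium always consists of one black hole and one naked singularity. Here we treat an arbitrary number $N\ge2$ of sources. We construct their common field, identify its parameters with the individual masses and charges, and derive the equilibrium conditions (\ref{Equilibrium}). None of these steps assumes that the fields are weak.

We then ask which sources can satisfy these conditions. We call the sources \emph{well separated} if the ratio of their sizes to their least distance, defined in (\ref{eps}), is less than a sufficiently small constant $\varepsilon_N>0$ which depends only on $N$. The answer is the following.

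\medskip
\noindent{\it Prescribe for each of $N\ge2$ consecutive sources whether it is a non-extreme black hole or a naked singularity. An equilibrium of well separated sources of these kinds, all of positive mass, exists if and only if either both kinds are present, or all sources are naked singularities and $N$ is odd. In each of these cases there is a $2N$-parametric family of exact, asymptotically flat solutions. They are analytic on and outside the horizons, the axis included, apart from one point-like singularity for each naked source.}

\subsection*{On the earlier results}

The balance of a black hole and a naked singularity was indicated by Bonnor's study of test particles and by the numerical work of Perry and Cooperstock \cite{BPC}. Besides \cite{AB,AB1}, the exact two-body theory includes Manko's formula for the force \cite{Manko} and the extension to rotating sources \cite{AB2}.

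For black holes alone the answer is known for every $N$. Static black holes can rest only in a Majumdar--Papapetrou configuration, in which all of them are extreme \cite{Static}. Han, Khuri, Weinstein and Xiong \cite{HKWX} recently extended this to rotating axisymmetric black holes, under asymptotic hypotheses on the associated harmonic map. These theorems do not apply when a naked singularity is present.

Metrics with $N$ sources of both kinds have long been available as determinants built from rational axis data \cite{Alekseev,RMM,BMA}. Our solutions also have rational axis data, so we do not claim a new class of local solutions. In those determinants, however, the parameters are not the individual masses and charges. Varzugin and Chistyakov \cite{VC} related the physical parameters of $N$ black holes by a symmetry condition on a product of $3\times3$ matrices, and solved this condition for one black hole and for two static ones. Our constraint (\ref{Constraint}) follows their idea, with $2\times2$ matrices and for both kinds of sources. In the Newton--Coulomb theory, Hu and Zhou \cite{HZ} showed that any $N\ge3$ points of a line can be balanced by suitable masses and charges. To our knowledge, the conditions (\ref{Equilibrium}) and the statement above are new for every $N\ge3$, apart from the exclusion of black holes alone.

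\subsection*{On the method}

We factorize a matrix polynomial in the coordinate-dependent spectral parameter of Belinski and Zakharov \cite{BZ}. This is a finite-dimensional version of the factorization of monodromy matrices \cite{BM}, and it is close to Neugebauer's polynomial method \cite{Neugebauer}. Our calculation of the conformal factor is an instance of its relation to isomonodromic $\tau$-functions, found by Korotkin and Nicolai \cite{KN}. The idea of applying a maximum principle to this factor is taken from \cite{HKWX}, where its Laplacian is bounded from below. We use the opposite bound, which holds for static fields. All formulas which we need from these methods are derived below.

\subsection*{The field equations}

In Weyl coordinates an electrostatic field has the form
\[
ds^2=H\,dt^2-f\,(d\rho^2+dz^2)-\frac{\rho^2}{H}\,d\varphi^2,\qquad A_t=\Phi .
\]
We put $e^{2\nu}=fH$, $\partial=\partial_\rho-i\partial_z$ and
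\begin{equation}\label{Gdef}
G=\frac1{\sqrt H}\begin{pmatrix}1&\Phi\\-\Phi&H-\Phi^2\end{pmatrix},\qquad
J=dG\,G^{-1}=J_\rho\,d\rho+J_z\,dz .
\end{equation}
The matrix $J$ is traceless, and
\begin{equation}\label{Jentries}
J_{11}=-\frac{d(H-\Phi^2)}{2H},\qquad J_{12}=\frac{d\Phi}{H},\qquad
\frac12\tr J^2=\frac{dH^2}{4H^2}-\frac{d\Phi^2}{H}.
\end{equation}
The Einstein--Maxwell equations are
\begin{equation}\label{Field}
\partial_\rho(\rho J_\rho)+\partial_z(\rho J_z)=0,\qquad
\partial\nu=\frac\rho2\tr(J_\rho-iJ_z)^2 .
\end{equation}
We also use the notation
\[
K=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
X^*=K(\adj X)K=\begin{pmatrix}X_{11}&-X_{21}\\-X_{12}&X_{22}\end{pmatrix}.
\]
The operation $*$ reverses products, and $X^*=X$ is equivalent to $\tr KX=0$. A real matrix $G$ has the form (\ref{Gdef}) exactly when $\det G=1$, $G^*=G$ and $G_{11}>0$. Scalars added to matrices mean multiples of the unit matrix.

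\section*{The Reissner--Nordstr\"om field as a one-factor solution}

To a source at $z=z_k$ we assign a real traceless matrix
\begin{equation}\label{Sk}
S_k=\begin{pmatrix}m_k&q_k+\gamma_k\\ \gamma_k-q_k&-m_k\end{pmatrix},\qquad
S_k^2=\sigma_k^2=m_k^2+\gamma_k^2-q_k^2,\qquad e_k=q_k+\gamma_k,
\end{equation}
and spheroidal coordinates
\[
\rho^2=(x_k^2-\sigma_k^2)(1-y_k^2),\qquad z=z_k+x_ky_k,\qquad |y_k|\le1 .
\]
We consider only non-extreme sources, $\sigma_k\neq0$. For a single source $\gamma_1=0$, and the Reissner--Nordstr\"om solution with the radial coordinate $x_1+m_1$ is
\begin{equation}\label{RN}
G=\frac{x_1+S_1}{\sqrt{x_1^2-\sigma_1^2}},\qquad
J=-\frac{S_1\,dx_1}{x_1^2-\sigma_1^2},\qquad
e^{2\nu}=\frac{x_1^2-\sigma_1^2}{x_1^2-\sigma_1^2y_1^2}.
\end{equation}
Let $m_1>0$. If $\sigma_1>0$, the segment $x_1=\sigma_1$ is a horizon. If $\sigma_1$ is imaginary, the Weyl coordinates cover the region $x_1>0$ outside the disk $z=z_1$, $\rho\le|\sigma_1|$. The two faces of this disk form a regular sphere, and the field continues through it to the singularity $x_1=-m_1$.

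\section*{Superposing the fields of $N$ sources}

\subsection*{Structure of the axis data}

On the upper part of the axis the matrix $G$ in (\ref{RN}) is proportional to $z-z_1+S_1$. For $N$ sources with $z_{k+1}-z_k>\mathrm{Re}\,\sigma_k+\mathrm{Re}\,\sigma_{k+1}$ we multiply such factors:
\[
T_k(w)=w-z_k+S_k,\qquad M_k=T_k\cdots T_1,\qquad \widetilde M_k=T_N\cdots T_{k+1},\qquad M=M_N .
\]
We require that $M^*=M$, that is,
\begin{equation}\label{Constraint}
\tr\bigl(K\,T_N(w)\cdots T_1(w)\bigr)\equiv0 .
\end{equation}
The left side has degree at most $N-1$, so these are $N$ equations. The first of them is $\sum\gamma_k=0$. Up to a shift of $z$ they leave $3N-1$ parameters. For each $k$, an equivalent form of (\ref{Constraint}) is
\begin{equation}\label{Wk}
\tr(W_kT_k)\equiv0,\qquad W_k=M_{k-1}K\widetilde M_k=T_{k-1}\cdots T_1\,K\,T_N\cdots T_{k+1}.
\end{equation}

The polynomial $\det M$ has $2N$ simple roots $w_{k\pm}=z_k\pm\sigma_k$, which we also label by single indices $a,b$. Let $v_a\ne0$ be a column with $M(w_a)v_a=0$. For complex conjugate roots we take conjugate columns, and for real roots real ones. The equation
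\[
w(\lambda)\equiv z+\lambda-\frac{\rho^2}{4\lambda}=w_a
\]
has the root $\lambda_a=\frac12(w_a-z-R_a)$, where $R_a^2=\rho^2+(z-w_a)^2$. We choose the branches
\begin{equation}\label{lambdas}
R_{k\pm}=x_k\mp\sigma_ky_k,\qquad \lambda_{k\pm}=-\tfrac12(1+y_k)(x_k\mp\sigma_k).
\end{equation}
For $\rho>0$ the numbers $\lambda_a$ are non-zero and distinct.

\subsection*{The linear algebraic system}

We define a matrix polynomial $Y(\lambda)=\lambda^N+Y_{N-1}\lambda^{N-1}+\dots+Y_0$ and a matrix $G$ by
\begin{equation}\label{System}
Y(\lambda_a)\,v_a=0\quad(a=1,\dots,2N),\qquad
G=\frac{2^N\,Y_0}{\prod_k(1+y_k)\sqrt{x_k^2-\sigma_k^2}} .
\end{equation}
The determinant $\tau$ of this linear system has the columns $(v_a,\lambda_av_a,\dots,\lambda_a^{N-1}v_a)$. Where $\tau\ne0$, the solution is unique and hence real. Moreover $\det Y=\prod(\lambda-\lambda_a)$, so that $\det G=1$. We check the remaining properties of $G$ at points where all $R_a\ne0$.

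The operators
\[
D_1=\lambda\partial_\rho+\tfrac12\rho\,\partial_z,\qquad
D_2=\lambda\partial_z-\tfrac12\rho\,\partial_\rho-\lambda\partial_\lambda
\]
annihilate $w(\lambda)$. Therefore $D_1Y$ and $D_2Y$ also annihilate $v_a$ at $\lambda=\lambda_a$. A polynomial of degree less than $N$ with this property is zero. Comparison of the leading coefficients thus gives
\[
D_1Y=(\partial_\rho Y_{N-1})\,Y,\qquad D_2Y=(\partial_zY_{N-1}-N)\,Y .
\]
Let $B$ be the traceless part of $Y_{N-1}$. At $\lambda=0$ these relations give
\begin{equation}\label{Bpot}
\partial_\rho B=\tfrac12\rho J_z,\qquad \partial_zB=-\tfrac12\rho J_\rho ,
\end{equation}
and the first equation (\ref{Field}) follows.

Next, put $\hat\lambda=-\rho^2/(4\lambda)$, so that $w(\hat\lambda)=w(\lambda)$, and consider
\[
C(\lambda)=Y^*(\hat\lambda)^{-1}M(w(\lambda))\,Y(\lambda)^{-1}.
\]
The residue of $Y^{-1}$ at $\lambda_a$ is $v_au_a$, where the row $u_a$ satisfies $u_aY(\lambda_a)=0$ and $u_aY'(\lambda_a)v_a=1$. Hence $C$ has no pole at $\lambda_a$. By (\ref{Constraint}) we have $C^*(\hat\lambda)=C(\lambda)$, so it has no pole at $\hat\lambda_a$ either. Its limits at $0$ and $\infty$ are $Y_0^{-1}$ and $(Y_0^*)^{-1}$. By Liouville's theorem they are equal, and so $G^*=G$.

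We shall often use a reduction rule for determinants of the type $\tau$. Suppose that a monic polynomial $Z(\lambda)$ of degree $n-1$ annihilates $v_a$ at $\lambda_a$ for all but two of $2n$ indices, the exceptions being $b$ and $b'$. Row operations replace the last entries $\lambda_a^{n-1}v_a$ by $Z(\lambda_a)v_a$. For the determinants of orders $2n$ and $2n-2$ this gives
\begin{equation}\label{Reduction}
\tau^{(2n)}=\pm\,\tau^{(2n-2)}\det\bigl(Z(\lambda_b)v_b,\;Z(\lambda_{b'})v_{b'}\bigr).
\end{equation}
Let $\tau_k$ and $\widetilde\tau_k$ be the constant determinants formed with $w_a$ in place of $\lambda_a$ for the sources $1,\dots,k$ and $k+1,\dots,N$ respectively. An empty determinant equals $1$. Since $M=\widetilde M_kM_k=M_k^*\widetilde M_k^*$, the rule (\ref{Reduction}) gives
\begin{equation}\label{taus}
\begin{aligned}
\tau_k&=\pm\,\tau_{k-1}\det\bigl(M_{k-1}(w_{k+})v_{k+},\;M_{k-1}(w_{k-})v_{k-}\bigr),\\
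\widetilde\tau_{k-1}&=\pm\,\widetilde\tau_k\det\bigl(\widetilde M_k^*(w_{k+})v_{k+},\;\widetilde M_k^*(w_{k-})v_{k-}\bigr).
\end{aligned}
\end{equation}
The columns here are eigenvectors of $S_k$ in the first line and of $S_k^*$ in the second, with the distinct eigenvalues $\mp\sigma_k$. Hence none of $\tau_k$, $\widetilde\tau_k$ vanishes.

\subsection*{The conformal factor}

For the moment we regard the $\lambda_a$ as independent variables. Comparing poles and the behaviour at $\lambda=\infty$, we find
\[
Y'Y^{-1}=\sum_a\frac{P_a}{\lambda-\lambda_a},\qquad
\frac{\partial Y}{\partial\lambda_a}Y^{-1}=-\frac{P_a}{\lambda-\lambda_a},\qquad \sum_aP_a=N,
\]
where $P_a=Y'(\lambda_a)v_au_a$ are projectors of rank one. In particular $J=\sum_a(P_a-\frac12)\,d\ln\lambda_a$.

The coefficients of the row polynomial $u_aY(\lambda)/(\lambda-\lambda_a)$ form the $a$-th row of the inverse of the matrix whose determinant is $\tau$. Consequently
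\begin{equation}\label{dtau}
\frac{\partial\ln\tau}{\partial\lambda_a}=\tfrac12u_aY''(\lambda_a)v_a
=\tfrac12\mathop{\mathrm{res}}_{\lambda_a}\tr(Y'Y^{-1})^2
=\sum_{b\ne a}\frac{\tr P_aP_b}{\lambda_a-\lambda_b}.
\end{equation}
The quantities $c_{ab}=\tr P_aP_b-\frac12$ satisfy $c_{aa}=\frac12$ and $\sum_bc_{ab}=0$. With $t_a=(z+i\rho-w_a)/R_a$, differentiation gives
\[
\rho\,\partial\ln\lambda_a=1-t_a,\qquad 2\rho\,\partial\ln R_a=1-t_a^2,\qquad
2\rho\,\partial\ln(\lambda_a-\lambda_b)=(1-t_a)(1-t_b).
\]
The second equation (\ref{Field}) now becomes
\[
\partial\nu=-\frac1{2\rho}\sum_{a<b}c_{ab}(t_a-t_b)^2
=-\sum_{a<b}c_{ab}\,\partial\ln\frac{\lambda_a\lambda_b}{R_aR_b(\lambda_a-\lambda_b)^2}.
\]
By (\ref{dtau}) it has the real solution
\begin{equation}\label{nu}
fH=e^{2\nu}=\Bigl(\frac{\tau}{\tau_N}\Bigr)^{4}\,
\prod_{a<b}\Bigl(\frac{w_a-w_b}{\lambda_a-\lambda_b}\Bigr)^{2}\,\prod_a\frac{\lambda_a}{R_a}.
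\end{equation}
Thus {\it under the constraint (\ref{Constraint}), the formulas (\ref{System}) and (\ref{nu}), with $H=G_{11}^{-2}$ and $\Phi=G_{12}/G_{11}$, solve the Einstein--Maxwell equations.}

\subsection*{Behaviour at the axis and at infinity}

The sources divide the axis into the parts $L_0,\dots,L_N$, numbered from below. Fix $k$ and put $n=N-k$. In this paragraph $a$ labels the roots of the sources below $L_k$, and $b$ those of the sources above it. Near $L_k$ all roots are analytic in $\rho^2$ and $z$, and
\[
\lambda_a=w_a-z+O(\rho^2),\qquad \lambda_b=-\frac{\rho^2}{4(w_b-z)}+O(\rho^4).
\]
In (\ref{System}) we put $Y_p=\rho^{2(n-p)}\widehat Y_p$ for $p<n$ and divide the equations with indices $b$ by $\rho^{2n}$. The new system has analytic coefficients. At $\rho=0$ it is block triangular, because the equations with indices $a$ then contain only $Y_p$ with $p\ge n$. The determinants of its diagonal blocks are non-zero multiples of $\tau_k$ and $\widetilde\tau_k$. Hence $G$ is analytic in $\rho^2$ and $z$ near $L_k$, and
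\begin{equation}\label{Yaxis}
Y(\lambda)\big|_{L_k}=\lambda^{N-k}M_k(z+\lambda).
\end{equation}
The same block structure gives the leading term
\[
\tau^2\simeq(\rho^2/4)^{2n(n-1)}(\tau_k\widetilde\tau_k)^2\prod_a(w_a-z)^{2n}\prod_b(w_b-z)^{2-2n}.
\]
When we substitute this in (\ref{nu}), all powers of $\rho$, $w_a-z$ and $w_b-z$ cancel. There remains
\begin{equation}\label{Lambda}
\Lambda_k\equiv\sqrt{fH}\,\big|_{L_k}=\Bigl(\frac{\tau_k\widetilde\tau_k}{\tau_N}\Bigr)^2\prod_{a,b}(w_a-w_b),\qquad \Lambda_0=\Lambda_N=1 .
\end{equation}
The sign is correct, since the ratio in brackets is real and the product is positive.

For large $r=\sqrt{\rho^2+z^2}$ we substitute $\lambda=-\frac12(r+z)(1-\mu/r)$. From $\partial\ln\lambda_a/\partial w_a=-1/R_a$ we get $\mu_a=w_a+O(1/r)$, analytically in $1/r$ and $z/r$. Since $\tau_N\ne0$, the polynomial $Y$ is a scalar multiple of a monic polynomial in $\mu$ whose coefficients differ from those of $M(\mu)$ by $O(1/r)$. Evaluating it at $\mu=r$, and making the same substitution in (\ref{nu}), we obtain
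\begin{equation}\label{Infinity}
G=1+\frac1r\sum_kS_k+O(r^{-2}),\qquad \nu=O(r^{-1}).
\end{equation}
These expansions can be differentiated, so the solution is asymptotically flat.

\section*{The $(3N-1)$-parametric solution for well separated sources}

It remains to exclude additional singularities, such as rings on which $\tau=0$. With the operator norm we define
\begin{equation}\label{eps}
\varepsilon=\frac{\max_k\|S_k\|}{\min_k(z_{k+1}-z_k)},
\end{equation}
and we take the denominator as the unit of length. In this section $\varepsilon$ is small, and the constants in all estimates depend only on $N$.

At $w=z_k$ the matrix $W_k$ is a multiple of $K+O(\varepsilon)$, so (\ref{Wk}) gives $\gamma_k=O(\varepsilon\|S_k\|)$. Together with (\ref{Sk}) this implies
\begin{equation}\label{sizes}
\|S_k\|=O(|m_k|)\quad\text{if }\sigma_k^2>0,\qquad \|S_k\|=O(|e_k|)\quad\text{if }\sigma_k^2<0 .
\end{equation}

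\subsection*{The solution as a product of one-source fields}

We work in the outer region, where $\rho^2+(z-z_k)^2\ge1/400$ for all $k$, and in $N$ inner regions. The $j$-th inner region is the complex domain $|x_j|\le1/10$, $|y_j|\le2$. In it the coordinates of the other sources are analytic functions of $x_j,y_j$.

We take the sources one after another. In the outer region the order is arbitrary, and in the $j$-th inner region the source $j$ comes last. We shall show by induction that $Y$ is a product of the factors
\begin{equation}\label{Factor}
\lambda+\tfrac12(1+y_k)(x_k+\widehat S_k),\qquad \widehat S_k=X_kS_kX_k^{-1},\qquad X_k=1+O(\varepsilon),
\end{equation}
with analytic $X_k$, later factors standing to the left.

Suppose that the factors preceding the source $k$ have been found, and let $b=k\pm$. The definition of the roots gives the identity
\[
\frac{\lambda_a}{\lambda_a-\lambda_b}=\frac12\Bigl(1+\frac{R_a+R_b}{w_b-w_a}\Bigr).
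\]
Hence the factor of a preceding source $i$, taken at $\lambda_b$ and divided by $\lambda_b-\lambda_{i-}$, equals
\[
Q_{ib}=1+\frac{\widehat S_i-\sigma_i}{2(x_i+\sigma_i)}\Bigl(1+\frac{R_{i-}+R_b}{w_b-w_{i-}}\Bigr).
\]
As $i$ is not the last source, $|x_i|$ is bounded below. Also $|R_{i-}|+|R_b|=O(|x_i|+|z_k-z_i|)$. Therefore $Q_{ib}=1+O(\varepsilon)$.

Let $S_ks_{k\pm}=\mp\sigma_ks_{k\pm}$, and normalize $v_b=\prod_{i<k}(w_b-z_i)\cdot M_{k-1}(w_b)^{-1}s_b$. The ordered product of the $Q_{ib}$ then maps $v_{k\pm}$ to $F(\pm\sigma_k)s_{k\pm}$. Here the matrix $F(\sigma)$ is obtained by writing $z_k+\sigma$ for $w_b$ and $x_k-\sigma y_k$ for $R_b$, everything else being fixed. It is analytic and equal to $1+O(\varepsilon)$ for $|\sigma|\le\frac12$. By the Cauchy estimates,
\[
X_k=\frac{F(\sigma_k)+F(-\sigma_k)}2-\frac{F(\sigma_k)-F(-\sigma_k)}{2\sigma_k}\,S_k=1+O(\varepsilon).
\]
Since $X_ks_{k\pm}=F(\pm\sigma_k)s_{k\pm}$, the factor (\ref{Factor}) annihilates these columns at $\lambda_{k\pm}$. This completes the induction.

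Write $i\prec k$ if the source $i$ precedes $k$. The rule (\ref{Reduction}) gives
\[
\frac{\tau}{\tau_N}=\pm\prod_k\det X_k\;
\frac{\prod_{i\prec k}(\lambda_{k+}-\lambda_{i-})(\lambda_{k-}-\lambda_{i-})}{\prod_{i<k}(w_{k+}-z_i)(w_{k-}-z_i)},
\]
so $\tau\ne0$ for $\rho>0$. We insert this in (\ref{nu}) and use (\ref{lambdas}) and $\det Q_{ib}=(\lambda_b-\lambda_{i+})/(\lambda_b-\lambda_{i-})$. The solution takes the form
\begin{equation}\label{Product}
G=\prod_k\frac{x_k+\widehat S_k}{\sqrt{x_k^2-\sigma_k^2}},\qquad
fH=\Theta^2\prod_k\frac{x_k^2-\sigma_k^2}{x_k^2-\sigma_k^2y_k^2},\qquad
\Theta=\Theta_0\,\frac{\prod_k(\det X_k)^2}{\prod_{i\prec k,\,\pm}\det Q_{i,k\pm}},
\end{equation}
where $\Theta_0=\prod_{i<k,\,\pm}\bigl[1-\sigma_i^2/(w_{k\pm}-z_i)^2\bigr]$. Thus $\Theta$ is analytic and equals $1+O(\varepsilon)$. In the outer region $H$, $f$ and $\Phi$ are therefore analytic in $\rho^2$ and $z$, and $H,f>0$.

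\subsection*{Horizons and singularities}

In an inner region we omit the index of the source and put $\Delta=x^2-\sigma^2$. By (\ref{Product}),
\begin{equation}\label{Inner}
G=\frac{\mathcal N}{\sqrt\Delta},\qquad fH=\frac{\Xi^2\Delta}{x^2-\sigma^2y^2},
\end{equation}
where $\mathcal N$ and $\Xi$ are analytic in $x,y$. For real $|x|\le1/15$, $|y|\le1$ they are real, and the Cauchy estimates give
\begin{equation}\label{Estimates}
\mathcal N=x+S+O(\varepsilon|x|+\varepsilon\|S\|),\quad \partial_x\mathcal N=1+O(\varepsilon),\quad
\Xi=1+O(\varepsilon),\quad \partial_y^2\ln\Xi=O(\varepsilon).
\end{equation}
With $\mathcal R=\mathcal N_{11}$ the field is
\begin{equation}\label{Local}
ds^2=\frac{\Delta}{\mathcal R^2}dt^2-\mathcal R^2\Bigl[\Xi^2\Bigl(\frac{dx^2}\Delta+\frac{dy^2}{1-y^2}\Bigr)+(1-y^2)\,d\varphi^2\Bigr],\qquad
\Phi=\frac{\mathcal N_{12}}{\mathcal R}.
\end{equation}
The function $\mathcal R$ increases with $x$ and vanishes on a single surface $x=x_0(y)=-m+O(\varepsilon\|S\|)$. By analyticity, $\Xi(x,\pm1)$ equals for all $x$ the constant (\ref{Lambda}) of the adjacent part of the axis. If both constants equal $1$, the function $(\Xi^2-1)/(1-y^2)$ is analytic, and the angular part of (\ref{Local}) is an analytic metric on the sphere.

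Let $\sigma^2<0$. Then $\Delta>0$, and (\ref{Local}) is regular for $x>x_0(y)$. At $\mathcal R=0$ the relations $\det\mathcal N=\Delta$ and $\mathcal N^*=\mathcal N$ give $\mathcal N_{12}^2=\Delta>0$. The invariant
\[
-\tfrac12F_{ij}F^{ij}=\Xi^{-2}\bigl[(\partial_x\Phi)^2+(1-y^2)(\partial_y\Phi)^2/\Delta\bigr]
\]
therefore grows as $\mathcal R^{-4}$, while the spheres $\mathcal R=\mathrm{const}$ have areas of order $\mathcal R^2$. The source is a point-like naked singularity.

Let $\sigma>0$ and $m>0$. By (\ref{sizes}) we have $x_0<0$, so $\mathcal R>0$ for $x\ge\sigma$. The Maxwell equation
\[
\Delta\,\partial_x(\mathcal R^2\partial_x\Phi)+\partial_y\bigl((1-y^2)\mathcal R^2\partial_y\Phi\bigr)=0
\]
shows that $\Phi$ is constant at $x=\sigma$. As this segment is approached, $\rho\,\partial_\rho\ln H\to2$ and $\rho\,\partial_\rho\Phi/H$ stays bounded. The imaginary part of the second equation (\ref{Field}) then gives $\partial_z(\nu-\ln H)\to0$. Since $\rho e^\nu/H\to\mathcal R^2\Xi/\sigma$, the function $\mathcal R^2\Xi$ has a constant value $h>0$ at $x=\sigma$. After the change $dt\to dt-h\,dx/\Delta$, the metric and the Maxwell tensor are analytic at $x=\sigma$. The source is a black hole with the surface gravity $\sigma/h$.

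Thus {\it for well separated sources with $m_k>0$, the only singularities on or outside the horizons are the naked sources themselves and the conical points on those parts $L_k$ where $\Lambda_k\ne1$.}

\section*{Masses and charges of the individual sources}

We define the masses and charges by the Komar-like integrals of \cite{AB}. For a static field they are
\[
\frac1{8\pi}\oint\frac{\partial_n(H-\Phi^2)}{H}\,dA,\qquad -\frac1{4\pi}\oint\frac{\partial_n\Phi}{H}\,dA,
\]
where the normal and the area refer to the flat space with cylindrical coordinates $\rho,z,\varphi$. By (\ref{Jentries}) they form the first row of $-\frac1{4\pi}\oint J_n\,dA$. Surround the $k$-th source by a surface of revolution whose meridian runs from $L_{k-1}$ to $L_k$ through regular points. By (\ref{Yaxis}) we have $B=S_1+\dots+S_k$ on $L_k$. Hence (\ref{Bpot}) gives
\[
-\frac1{4\pi}\oint J_n\,dA=\frac12\int\rho\,(J_z\,d\rho-J_\rho\,dz)=\int dB=S_k .
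\]
Therefore {\it $m_k$ and $e_k=q_k+\gamma_k$ are exactly the mass and the charge of the $k$-th source.} This calculation does not require $\varepsilon$ to be small. By (\ref{Infinity}), the total mass and charge are $\sum m_k$ and $\sum e_k$.

\section*{Equilibrium of $N$ Reissner--Nordstr\"om sources}

\subsection*{The equilibrium conditions}

The sources are in equilibrium when the axis has no conical points, that is, when all $\Lambda_k=1$. We calculate $\Lambda_k/\Lambda_{k-1}$, again without any assumption on $\varepsilon$.

Write $w_\pm=w_{k\pm}$, and use the basis $s_\pm=M_{k-1}(w_\pm)v_{k\pm}$. In this basis $S_k=\diag(-\sigma_k,\sigma_k)$ and $T_k=\diag(w-w_+,w-w_-)$. The constraint (\ref{Wk}) then shows that
\begin{equation}\label{Wpm}
W_k(w_+)=\begin{pmatrix}\cdot&b_+\\c_+&0\end{pmatrix},\qquad
W_k(w_-)=\begin{pmatrix}0&b_-\\c_-&\cdot\end{pmatrix},
\end{equation}
where the dots denote entries which are not needed. Put
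\[
\Pi=\det M_{k-1}(w_+)\det M_{k-1}(w_-),\qquad \widetilde\Pi=\det\widetilde M_k(w_+)\det\widetilde M_k(w_-).
\]
Taking determinants in (\ref{Wpm}), we get $b_+c_+b_-c_-=\Pi\widetilde\Pi\ne0$. Further,
\[
\widetilde M_k^*M_{k-1}^{-1}=-\frac{K\adj W_k}{\det M_{k-1}},\qquad
\adj W_k(w_+)\,s_+=-c_+s_-,\qquad \adj W_k(w_-)\,s_-=-b_-s_+ .
\]
By (\ref{taus}), the passage from $k-1$ to $k$ therefore multiplies $\tau_k\widetilde\tau_k$ by $\pm\Pi/(c_+b_-)$. It multiplies the product in (\ref{Lambda}) by $\widetilde\Pi/\Pi$. Hence
\[
\frac{\Lambda_k}{\Lambda_{k-1}}=\frac{\Pi\widetilde\Pi}{(c_+b_-)^2}=\frac{b_+c_-}{c_+b_-}.
\]
To remove the basis from this formula, we define real matrices $U_k$, $V_k$ by
\begin{equation}\label{UV}
W_k(w)\equiv U_k+(w-z_k)V_k\pmod{(w-z_k)^2-\sigma_k^2}.
\end{equation}
Their entries are polynomials in the parameters. Since $W_k(w_\pm)=U_k\pm\sigma_kV_k$, we find from (\ref{Wpm}) that
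\[
\tr(U_k^2-\sigma_k^2V_k^2)=b_+c_-+c_+b_-,\qquad \tr\bigl(S_k[U_k,V_k]\bigr)=b_+c_--c_+b_- .
\]
This gives
\begin{equation}\label{Ratio}
\frac{\Lambda_k}{\Lambda_{k-1}}=
\frac{\tr(U_k^2-\sigma_k^2V_k^2)+\tr\bigl(S_k[U_k,V_k]\bigr)}{\tr(U_k^2-\sigma_k^2V_k^2)-\tr\bigl(S_k[U_k,V_k]\bigr)},
\end{equation}
which determines the force $\frac14(\Lambda_k^{-1}-1)$ in every strut. In particular, {\it the sources are in equilibrium if and only if}
\begin{equation}\label{Equilibrium}
\tr\bigl(S_k[U_k,V_k]\bigr)=0,\qquad k=1,\dots,N .
\end{equation}
As $\Lambda_0=\Lambda_N=1$, any one of these equations follows from the others. The $k$-th equation says that the traceless parts of $S_k$, $U_k$ and $V_k$ are linearly dependent.

\subsection*{Two sources and mirror symmetric triples}

For $N=2$ and $\ell=z_2-z_1$, the constraint (\ref{Constraint}) gives $\gamma_1=-\gamma_2=(m_2q_1-m_1q_2)/\ell$. Here $U_1=K(S_2-\ell)$ and $V_1=K$, and (\ref{Ratio}) becomes
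\[
\Lambda_1=\frac{1-2\delta}{1+2\delta},\qquad \delta=\frac{m_1m_2-q_1q_2}{\ell^2-m_1^2-m_2^2+q_1^2+q_2^2}.
\]
We recover the parameters of \cite{AB} and the condition $m_1m_2=q_1q_2$.

For $N=3$ take $(z_1,z_2,z_3)=(-1,0,1)$ and
\[
S_1=S_3=p+\gamma K,\qquad S_2=(\xi-1)\,p+\beta Kp-2\gamma K,\qquad
p=\begin{pmatrix}m_1&q_1\\-q_1&-m_1\end{pmatrix},
\]
with $s=m_1^2-q_1^2\neq0$. The constraint (\ref{Constraint}) reduces to $\gamma(1+\xi s-\gamma^2)=\beta s$. We have $W_3(w)=-\adj W_1(-w)$, so the first and third conditions (\ref{Equilibrium}) coincide. In the basis $p,Kp,K$, the traceless parts of $S_1$, $U_1$, $V_1$ are the rows of the determinant in the remaining condition
\[
\begin{vmatrix}1&0&\gamma\\ \gamma(\xi+1)-2\beta&\gamma\beta+1-2\xi&2+\xi s-\gamma^2\\ \beta&\xi&-3\end{vmatrix}
=4\xi-3-\xi^2s+\gamma^2(\xi^2+2\xi-\beta^2)-4\gamma\beta=0 .
\]
With a free parameter $\kappa$, these two equations are solved by
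\begin{equation}\label{Triple}
\begin{gathered}
\gamma=\kappa s,\qquad \eta=\kappa\gamma(1-\gamma^2),\qquad \beta=\kappa(1-\gamma^2)+\gamma\xi,\\
s(1-\eta)\,\xi^2-2\bigl[2-\gamma^2(1+\eta)\bigr]\xi+(1+\eta)(3+\eta)=0 .
\end{gathered}
\end{equation}
The middle source has $m_2=(\xi-1)m_1-\beta q_1$ and $q_2=(\xi-1)q_1-\beta m_1$. Together with the unit of length, this is a 4-parametric family.

For small $m_1,q_1$ and fixed $\kappa$ we take the root $\xi$ near $3/4$. For example, $\kappa=-1$, $q_1=m_1/2$ gives $m_2\simeq m_1/4$, $q_2\simeq7m_1/8$. These are two black holes held apart by a naked singularity. The choice $\kappa=-1/8$, $q_1=4m_1$ gives $m_2\simeq m_1/4$, $q_2\simeq-7m_1/8$, that is, three naked singularities.

\subsection*{Existence of equilibrium configurations}

Fix the positions and replace $m_k,e_k$ by $\theta m_k,\theta e_k$ with a small $\theta>0$. Let $\pi_k(w)=\prod_{j\ne k}(w-z_j)$. It suffices to impose (\ref{Constraint}) at the $N$ points $w=z_k$. There it reads $2\pi_k(z_k)\gamma_k+\dots=0$, where the omitted terms are at least quadratic in the $S_j$. By the implicit function theorem it has an analytic solution $\gamma_k=O(\theta^2)$. Then $S_jK=-KS_j+O(\theta^2)$, and
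\[
W_k(w)=\pi_k(w)\,K\Bigl[1+\sum_{j\ne k}\frac{\sgn(j-k)\,S_j}{w-z_j}\Bigr]+O(\theta^2).
\]
Up to $O(\theta^2)$, the matrices $U_k$ and $V_k$ are the value and the derivative of $W_k$ at $z_k$. Hence
\begin{equation}\label{Newton}
\tr\bigl(S_k[U_k,V_k]\bigr)=-4\pi_k(z_k)^2\,\theta^2\bigl[\mathcal F_k+O(\theta)\bigr],\qquad
\mathcal F_k=\sum_{j\ne k}\sgn(j-k)\frac{m_km_j-e_ke_j}{(z_j-z_k)^2},
\end{equation}
with an analytic remainder. The $\mathcal F_k$ are the Newton--Coulomb forces, and their sum is zero.

We call a solution of $\mathcal F_k=0$ non-degenerate if the matrix $\partial\mathcal F_k/\partial e_j$ has rank $N-1$. Take such a solution with $m_k>0$ and $|e_k|\ne m_k$. Apply the implicit function theorem to $N-1$ of the equations (\ref{Equilibrium}), divided by $\theta^2$. For small $\theta$ it determines $N-1$ charges, while the masses, the distances and one charge remain free. This is a $2N$-parametric family of exact equilibria of well separated sources. Since $\sigma_k^2=\theta^2(m_k^2-e_k^2)+O(\theta^3)$, the particles with $|e_k|<m_k$ become black holes and the others become naked singularities. It remains to find non-degenerate Newton--Coulomb equilibria with prescribed kinds of particles.

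Suppose first that both kinds are present. We argue by induction on $N$, keeping all charges positive. For $N=2$ take unit masses and the charges $1/2$ and $2$, in either order. For $N\ge3$ choose two neighbours of different kinds. One of the two kinds occurs at least twice. Remove the neighbour of this kind, and call the other one $j$. The shorter sequence still contains both kinds, so it has a non-degenerate equilibrium.

We now restore the removed particle at a point $z$ close to $z_j$, on the required side, with a mass $\mu$ and a charge $\zeta\mu$. The force on it, divided by $\mu$, vanishes when
\[
\zeta\sum_i\frac{\sgn(z_i-z)\,e_i}{(z_i-z)^2}=\sum_i\frac{\sgn(z_i-z)\,m_i}{(z_i-z)^2}.
\]
For $z$ close to $z_j$ the coefficient of $\zeta$ is non-zero, and $\zeta$ is close to $m_j/e_j$. So the new particle is of the kind opposite to that of $j$, as required. Fix such a point $z$, and add $N-2$ of the force equations of the old particles. At $\mu=0$ the Jacobian of this system with respect to $\zeta$ and $N-2$ suitable old charges is block triangular and invertible. We obtain a non-degenerate equilibrium for all small $\mu>0$, which completes the induction.

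Suppose next that $N$ is odd and all sources are to be naked. Begin with $m_k=0$. Then $\mathcal F_k=-e_k\sum_j\Gamma_{kj}e_j$, where $\Gamma_{kj}=\sgn(j-k)/(z_j-z_k)^2$ is the antisymmetric matrix familiar from collinear central configurations \cite{Ferrario}. Its principal Pfaffians of order $N-1$ are rational functions of the ordered positions. None of them vanishes identically, because one term dominates when the points are grouped in close consecutive pairs. Choose positions at which all of them are non-zero. Then $\Gamma$ has rank $N-1$, and these Pfaffians, taken with alternating signs, form a vector $(e_k)$ in its kernel. At this point $\partial\mathcal F_k/\partial e_j=-e_k\Gamma_{kj}$ has rank $N-1$. The equilibrium therefore persists and remains non-degenerate for small masses $0<m_k<|e_k|$.

\subsection*{Sources of one kind}

Let all sources be well separated black holes of positive mass. In equilibrium they would give a regular static electrovacuum region with one asymptotically flat end, compact apart from this end and bounded by $N$ non-degenerate horizons. By the uniqueness theorem \cite{Static}, such a region is a Reissner--Nordstr\"om exterior. This is impossible for $N\ge2$.

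Now let all sources be well separated naked singularities in equilibrium. We shall show that the electric field has no zeros on the axis, and then count its changes of sign. Let $\Omega$ be the half-plane $\rho>0$ slit along the disks $x_k=0$. By (\ref{Product}), $G$ and $\nu$ are analytic in $\Omega$, wherever the surfaces $\mathcal R=0$ may lie.

Put $\alpha_\pm=\frac12\nabla\ln H\pm H^{-1/2}\nabla\Phi$ and $\nabla^2=\partial_\rho^2+\partial_z^2$. The equations (\ref{Jentries}), (\ref{Field}) give
\[
|\nabla\nu|=\rho\,|\alpha_+|\,|\alpha_-|,\qquad
\nabla^2\nu=-\tfrac12\tr(J_\rho^2+J_z^2)=-\alpha_+\cdot\alpha_- .
\]
Hence
\begin{equation}\label{Ineq}
\nabla^2\nu\le|\nabla\nu|/\rho
\end{equation}
where $G_{11}\ne0$, and by continuity throughout $\Omega$. For the single naked source (\ref{RN}) the vectors $\alpha_\pm$ are antiparallel. So (\ref{Ineq}) is an equality for the function
\[
\nu_0=\frac12\ln\frac{x_1^2+|\sigma_1|^2}{x_1^2+|\sigma_1|^2y_1^2}.
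\]

On the $k$-th disk, (\ref{Inner}) gives $\nu=-\ln|y_k|+\ln\Xi$. In equilibrium $\ln\Xi$ vanishes at $y_k=\pm1$, so by (\ref{Estimates}) it is $O(\varepsilon)(1-y_k^2)$. Since $-\ln|y|\ge\frac12(1-y^2)$, for small $\varepsilon$ we have on this disk
\[
\nu\ge-\tfrac12\ln|y_k|\ge\frac{\rho^2}{4|\sigma_k|^2}.
\]
On the first disk $\nu_0=-\ln|y_1|$, and on the others $\nu_0=O(\rho^2)$. Thus $\chi=\nu-c\,\nu_0$ is non-negative on all disks for a sufficiently small $c\in(0,\frac12)$. It tends to $+\infty$ at their rims, vanishes on the axis, and tends to zero at infinity. By (\ref{Ineq}),
\[
\nabla^2\chi\le\frac{|\nabla\nu|-c\,|\nabla\nu_0|}{\rho}\le\frac{|\nabla\chi|}{\rho}.
\]
We can read this as a linear elliptic inequality whose first order coefficients are bounded by $1/\rho$. A negative minimum of $\chi$ would be attained inside the connected domain $\Omega$. Hopf's strong maximum principle would then make $\chi$ a negative constant, contrary to its boundary values. Therefore $\nu\ge c\,\nu_0$ in $\Omega$.

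Near the axis, (\ref{Field}) gives $\nu=\frac12\rho^2\det J_z+O(\rho^4)$. Comparing the terms of order $\rho^2$, we obtain on every $L_k$
\begin{equation}\label{AxisBound}
\det J_z\ge\frac{c\,|\sigma_1|^2}{\bigl[(z-z_1)^2+|\sigma_1|^2\bigr]^2}>0 .
\end{equation}
A real traceless matrix with positive determinant has non-zero off-diagonal entries. Hence $(J_z)_{12}=\partial_z\Phi/H$ has a constant sign on each $L_k$.

At the centres $x_k=0$, $y_k=\pm1$ of the two faces of the $k$-th disk, (\ref{Estimates}) gives
\[
|\sigma_k|^2\,(\partial_xG\,G^{-1})_{12}=\mathcal N_{11}\partial_x\mathcal N_{12}-\mathcal N_{12}\partial_x\mathcal N_{11}=-e_k+O(\varepsilon\|S_k\|).
\]
By (\ref{sizes}) this has the sign of $-e_k$. On the axis $z-z_k=\pm x_k$, so $(J_z)_{12}$ has the sign of $e_k$ on $L_{k-1}$ and the opposite sign on $L_k$. It therefore changes sign exactly $N$ times.

On the other hand, (\ref{Infinity}) gives $J_z=\mp z^{-2}\sum S_k+O(z^{-3})$ as $z\to\pm\infty$. Since $\sum\gamma_k=0$, the bound (\ref{AxisBound}) implies
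\[
\Bigl(\sum e_k\Bigr)^2-\Bigl(\sum m_k\Bigr)^2\ge c\,|\sigma_1|^2>0 .
\]
The total charge is thus non-zero, and $(J_z)_{12}$ has opposite signs on $L_0$ and $L_N$. We conclude that {\it well separated naked singularities can be in equilibrium only if their number is odd. Their charges then alternate in sign, and the total charge exceeds the total mass in absolute value.}

This completes the proof of the statement made in the Introduction. The conditions (\ref{Equilibrium}) and the family (\ref{Triple}) hold at arbitrary distances, whereas regularity and the restriction on the parity have been proved for $\varepsilon<\varepsilon_N$. We have not estimated $\varepsilon_N$. We also leave open whether an even number $N\ge4$ of strongly overlapping naked sources can form a regular equilibrium, which sequences containing extreme sources are possible, and whether any of these configurations is stable.

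\end{document}
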